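\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\one}{\mathbf 1}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\begin{document}
\title{\bf The optimal rate of convergence of the Frenkel-Kontorova model to the Peierls-Nabarro model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the fully overdamped Frenkel-Kontorova model on a half-lattice of spacing $\eps$ in dimension $n\ge1$. Fino, Ibrahim and Monneau proved that, on the cubic lattice and for smooth data, it converges locally uniformly to the Peierls-Nabarro model, and they left the rate open. We bound the error in the whole half-space by $C(\omega(\eps)+\eps\|F\|_\infty)e^{Lt}$, where $\omega$ is the modulus of continuity of the initial data and $L$ is the Lipschitz constant of the force $F$. The constant $C$ depends only on the lattice and its bonds. In particular it does not depend on the friction in the bulk, which may vanish. The result holds for every Bravais lattice whose bonds cross at most one layer. We also show that the estimate is optimal: on the cubic lattice, for Lipschitz data, the error is exactly of order $\eps$ unless the solution is trivial on the slip plane.
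\end{abstract}

\noindent{\small\textbf{MSC:} 35K61; 65M15; 60J27; 74A60}

\section{Introduction}

A dislocation gliding in a crystal can be described atom by atom, which gives a Frenkel-Kontorova model, or as a continuous transition layer, which gives the Peierls-Nabarro model. Fino, Ibrahim and Monneau \cite{FIM} showed that the second model is a scaling limit of the first. They pointed out two questions that their method leaves open: the rate of convergence, and the case of lattices other than $\Z^n$. In this paper we find the optimal rate, for a class of lattices that contains the usual ones.

\subsection{Peierls-Nabarro model}

Let $n\ge1$ and $\Omega=\{x=(x',z)\in\R^{n-1}\times\R:\ z>0\}$. Given $\beta\ge0$, the continuous problem is
\begin{equation}\label{PN}
\left\{\begin{aligned}
\beta u^0_t&=\Delta u^0&&\text{in }\Omega\times(0,\infty),\\
u^0_t&=F(u^0)+\partial_z u^0&&\text{on }\partial\Omega\times(0,\infty).
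\end{aligned}\right.
\end{equation}
The initial data $u_0$ is prescribed on $\Ob$ if $\beta>0$, and on $\partial\Omega$ if $\beta=0$. In the second case we regard $u_0$ as a function on $\Ob$ independent of $z$. We only assume that
\begin{equation}\label{hyp}
F\in W^{1,\infty}(\R),\qquad u_0\text{ is bounded and uniformly continuous},
\end{equation}
and we set
\[
L=\|F'\|_\infty,\qquad \omega(\eps)=\sup_{|x-y|\le\eps}|u_0(x)-u_0(y)|.
\]
The classical model has $\beta=0$ and $F$ periodic; see \cite{HL}. For $\beta>0$, the fundamental solution of the linear part of \eqref{PN} was computed by Ishige, Katayama and Kawakami \cite{IKK}.

\subsection{Frenkel-Kontorova model}

We fix a finite set of bonds $\mathcal Y\subset\R^{n-1}\times\{-1,0,1\}$, which generates a lattice $\Lambda$ of $\R^n$, and stiffnesses $a_y>0$ for $y\in\mathcal Y$. We assume that
\begin{equation}\label{bonds}
\mathcal Y=-\mathcal Y,\qquad a_{-y}=a_y,\qquad \frac12\sum_{y\in\mathcal Y}a_y\,y\otimes y=I.
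\end{equation}
The last condition is a normalization (see Section \ref{s:phys}). Let $\Omega^\eps$, $\partial\Omega^\eps$ and $\Ob^\eps$ be the intersections of $\eps\Lambda$ with $\Omega$, $\partial\Omega$ and $\Ob$. The discrete problem is
\begin{equation}\label{FK}
\left\{\begin{aligned}
\beta u^\eps_t&=\Delta^\eps u^\eps&&\text{in }\Omega^\eps\times(0,\infty),\\
u^\eps_t&=F(u^\eps)+D^\eps u^\eps&&\text{on }\partial\Omega^\eps\times(0,\infty),
\end{aligned}\right.
\end{equation}
where
\[
\Delta^\eps u(x)=\frac1{\eps^2}\sum_{y}a_y\big(u(x+\eps y)-u(x)\big),\qquad
D^\eps u(x)=\frac1\eps\sum_{y_n\ge0}a_y\big(u(x+\eps y)-u(x)\big).
\]
At $t=0$ we impose $u^\eps=u_0$ on $\Ob^\eps$ if $\beta>0$, and on $\partial\Omega^\eps$ if $\beta=0$. The model of \cite{FIM} is the \emph{cubic lattice} $\mathcal Y=\{\pm e_1,\dots,\pm e_n\}$, $a_y=1$. General background can be found in \cite{BK}.

\subsection{Main results}

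The solutions $u^\eps$ and $u^0$ are defined in Section \ref{s:sol}.

\begin{theorem}[\textbf{Error estimate}]\label{t:main}
There is a constant $C$, depending only on $(\mathcal Y,a)$, such that under \eqref{hyp}, for all $\beta\ge0$, $\eps>0$ and $t\ge0$,
\begin{equation}\label{main}
\sup_{x\in\Ob^\eps}|u^\eps(x,t)-u^0(x,t)|\le C\big(\omega(\eps)+\eps\|F\|_\infty\big)e^{Lt}.
\end{equation}
\end{theorem}

Theorem 1.1 of \cite{FIM} states that, for the cubic lattice, fixed $\beta$, $F\in W^{2,\infty}$ and $u_0\in W^{3,\infty}$, the functions $u^\eps$ converge locally uniformly to the unique bounded viscosity solution of \eqref{PN}. Estimate \eqref{main} gives the rate $\eps$ for Lipschitz data, with no logarithmic loss, and the rate $\eps^\alpha$ for $C^{0,\alpha}$ data. It is uniform in space and in $\beta\in[0,\infty)$.

Our second result says that a faster rate occurs only in trivial cases, however smooth the data are.

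\begin{theorem}[\textbf{The order $\eps$ is exact}]\label{t:sat}
Assume \eqref{hyp}, that $u_0$ is Lipschitz, and that the bonds with $y_n=0$ span $\R^{n-1}$, as they do for the cubic lattice. Suppose that either $\beta=0$ and $u_0$ is not constant, or $\beta>0$ and $u^0$ is not constant on $\partial\Omega\times[0,\infty)$. Then there is a compact set $\mathcal K\subset\Ob\times(0,\infty)$ such that
\[
\liminf_{\eps\to0}\ \frac1\eps\max\big\{|u^\eps-u^0|(x,t):\ (x,t)\in\mathcal K,\ x\in\Ob^\eps\big\}>0.
\]
\end{theorem}

Taking $\beta>0$, $u_0=0$ and $F=1$ shows that the term $\eps\|F\|_\infty$ cannot be removed from \eqref{main}. The modulus and the exponential cannot be improved either.

\begin{proposition}[\textbf{Optimality of $\omega(\eps)e^{Lt}$}]\label{p:ex}
Take the cubic lattice, $n\ge2$, $\beta=0$, and $F(u)=L\max(-1,\min(u,1))$. For every concave modulus of continuity $\varpi$ and every $\eps>0$, there is a bounded $u_0$ with $\omega\le\varpi$ such that
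\[
|u^\eps(0,t)-u^0(0,t)|\ge\tfrac18\varpi(\eps)e^{Lt}\quad\text{whenever } t\ge\eps\text{ and }\varpi(\eps)e^{Lt}\le1.
\]
\end{proposition}

The closest estimates that we know concern other problems. Del Teso \cite{dT} obtained a first order bound for a related scheme for the fractional porous medium equation, assuming that the solution is smooth. First order approximations of sticky diffusions, which correspond to linear problems with $\beta>0$, are studied by Meier, Li and Zhang \cite{MLZ} and by Sharma \cite{Sh}. Luo, Ming and Xiang \cite{LMX} and Yang, Luo and Xiang \cite{YLX} proved second order estimates for static dislocations in bilayers, where there is no half-space.

Under \eqref{hyp} the solution is too rough for an argument based on its truncation error. We compare the two linear evolutions instead, using several classical ideas: the time change of It\^o and McKean \cite{IM}, Lindeberg's replacement method, and error estimates for rough data through symbols and Laplace transforms \cite{BTW,LST}. The main work is to obtain bounds that are uniform in $\beta$ and $t$. We do not treat anharmonic bonds in the bulk, or bonds that cross several layers.

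\subsection{Organization of the paper}

Section \ref{s:phys} gives examples. In Section \ref{s:sol} we define the solutions and state the linear estimate, Theorem \ref{t:lin}. From it we deduce Theorem \ref{t:main} in Section \ref{s:main}. Theorem \ref{t:sat} and Proposition \ref{p:ex} are proved in Section \ref{s:opt}. Sections \ref{s:red} and \ref{s:lin} contain the proof of Theorem \ref{t:lin}. The Appendix collects three lemmas on contour integrals.

\section{Physical motivation}\label{s:phys}

Consider a Bravais lattice and a lattice plane, the slip plane, such that each bond joins atoms in the same layer or in adjacent layers. Let $y_n$ be the layer index, and suppose that the bonds span $\R^n$. After multiplying the stiffnesses by a constant, a change of variables $(y',y_n)\mapsto(B(y'-y_nv),y_n)$ gives the last condition in \eqref{bonds}. With nearest neighbour bonds, this covers the triangular lattice, the face-centred cubic lattice with a $(111)$ slip plane, and the body-centred cubic lattice with a $(110)$ slip plane. These three also satisfy the hypothesis on the bonds in Theorem \ref{t:sat}.

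In the derivation of \cite[Section 2]{FIM}, the ratio of the friction in the bulk to the friction on the slip plane is $\eps\beta$. Since $C$ does not depend on $\beta$, estimate \eqref{main} applies whatever this ratio is. That derivation also produces a force $F^\eps$ with $\|F^\eps-F\|_\infty=O(\eps)$. By \eqref{duhe} below and Gronwall's lemma, replacing $F$ by $F^\eps$ in \eqref{FK} adds at most $te^{Lt}\|F^\eps-F\|_\infty$ to the error, so the rate is unchanged.

\section{Solutions of the two problems}\label{s:sol}

We write $\|\cdot\|$ for the supremum norm and $[\,\cdot\,]$ for the Lipschitz constant. Let $X$ be the space of bounded uniformly continuous functions on $\R^{n-1}$, and let $H=-\Delta_{x'}$. The operator $\Phi(H)$ is the Fourier multiplier with symbol $\Phi(|\xi|^2)$. A hat denotes the Laplace transform in $t$, with variable $\lambda$. The constants $c,C$, and those implied by $\lesssim$ and $\approx$, depend only on $(\mathcal Y,a)$.

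\subsection{The discrete problem}

By \eqref{bonds},
\begin{equation}\label{layer}
\sum_{y_n=1}a_y=1,\qquad\sum_{y_n=1}a_y\,y'=0.
\end{equation}
Let $(X'_\theta,Z_\theta)_{\theta\ge0}$ be the random walk on $\R^{n-1}\times\eps\N$ that jumps by $\eps y$ at rate $a_y/\eps^2$, with jumps out of $\Ob$ suppressed. Its generator $\mathcal A$ equals $\Delta^\eps$ for $z>0$ and $\eps^{-1}D^\eps$ for $z=0$. With $m(z)=\beta$ for $z>0$ and $m(0)=1/\eps$, system \eqref{FK} reads
\begin{equation}\label{FKm}
m\,u^\eps_t=\mathcal Au^\eps+\eps^{-1}\one_{\{z=0\}}F(u^\eps).
\end{equation}
By \eqref{layer}, $Z$ jumps to each of its neighbours in $\eps\N$ at rate $\eps^{-2}$. It is recurrent, so a bounded function on $\partial\Omega^\eps$ has a unique bounded extension with $\Delta^\eps u=0$. Thus \eqref{FK} is a Lipschitz differential equation in $\ell^\infty(\Ob^\eps)$ if $\beta>0$, and in $\ell^\infty(\partial\Omega^\eps)$ if $\beta=0$. We call $u^\eps$ its unique solution.

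Define
\[
J_\theta=\frac1\eps\int_0^\theta\one_{\{Z_s=0\}}ds,\qquad
\kappa(\theta)=\int_0^\theta m(Z_s)\,ds=\beta(\theta-\eps J_\theta)+J_\theta,\qquad
\theta_t=\inf\{\theta:\kappa(\theta)>t\}.
\]
If $\beta>0$, the walk observed at the times $\theta_t$ has generator $m^{-1}\mathcal A$. If $\beta=0$, it lives on the boundary, and its generator is $D^\eps$ applied to the harmonic extension. In both cases the variation of constants formula gives
\begin{equation}\label{duhe}
u^\eps(t)=S^\eps(t)u_0+\int_0^tK^\eps(t-s)F\big(u^\eps(s)|_{z=0}\big)\,ds,
\end{equation}
where
\[
S^\eps(t)f(x)=\E_x f(X'_{\theta_t},Z_{\theta_t}),\qquad K^\eps(t)g(x)=\E_x\big[g(X'_{\theta_t});\,Z_{\theta_t}=0\big].
\]
Both operators are contractions for the supremum norm.

\subsection{The continuous problem}

Throughout the paper we set
\[
\mu=\beta\lambda+\sigma,\qquad k=\sqrt\mu.
\]
An expression in $\sigma$ is turned into an operator by putting $\sigma=H$.

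Let $\tau$ be a positive random variable with $\E e^{-\mu\tau}=e^{-\sqrt\mu}$. Its density is $(4\pi s^3)^{-1/2}e^{-1/(4s)}$, so $\E\tau^{-1/2}<\infty$. When $\beta z^2\tau<t$, let $\nu>0$ solve $\nu+\beta(z+\nu)^2\tau=t$. For $g\in X$ define
\[
K(t)g(\cdot,z)=\E\left[\frac{e^{-(z+\nu)^2\tau H}g}{1+2\beta(z+\nu)\tau};\ \beta z^2\tau<t\right].
\]
Changing variables from $t$ to $\nu$ gives
\begin{equation}\label{Khat}
\widehat K=\int_0^\infty e^{-\lambda\nu}e^{-k(z+\nu)}d\nu=\frac{e^{-kz}}{\lambda+k}.
\end{equation}
This is the bounded solution of $U_{zz}=\mu U$ with $\lambda U-U_z=1$ at $z=0$. Hence $K$ is the response of the linear problem to a boundary source, in agreement with \cite{IKK}. We have
\begin{equation}\label{Kb}
\|K(t)g\|\le\|g\|,\qquad [K(t)g(\cdot,0)]\le\min\big([g],\,C\|g\|/t\big).
\end{equation}
The last bound follows from $[e^{-\theta H}g]\lesssim\theta^{-1/2}\|g\|$ and from $\nu(1+2\beta\nu\tau)\ge t$ at $z=0$. The same change of variables shows that $\int_0^tK(t-s)g(s)\,ds$ is continuous in $(z,t)$ if $g\in C_c((0,\infty);X)$. By \eqref{Kb} this extends to $g\in L^1_{\rm loc}([0,\infty);X)$.

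Now let $f$ be bounded and Lipschitz on $\Ob$. Write $f=h+f_o$ with $h=f(\cdot,0)$, and extend $f_o$ as an odd function of $z$. If $\beta=0$, we set $S(t)f=K(t)h$, which is the Poisson integral $e^{-(z+t)\sqrt H}h$. If $\beta>0$, we set
\[
w(t)=e^{t\Delta/\beta}(h+f_o),\qquad S(t)f=w(t)+\int_0^tK(t-s)(\partial_zw-\partial_tw)(\cdot,0,s)\,ds.
\]
The source is bounded by $C[f](1+(\beta s)^{-1/2})$, so it is locally integrable. With the convention $w=0$ for $\beta=0$, we have in both cases
\begin{equation}\label{Shat}
\widehat{Sf}=\widehat w+\frac{e^{-kz}}{\lambda+k}\Big(b+\frac\sigma\mu h\Big),\qquad b=\beta\int_0^\infty e^{-ky}f_o(\cdot,y)\,dy.
\end{equation}

\begin{theorem}[\textbf{Linear estimate}]\label{t:lin}
Let $\beta\ge0$, $\eps>0$ and $z\in\eps\N$. There is a real function $e_z$ with $\int_0^\infty|e_z|\,dt\lesssim\eps$ such that, for all $t>0$ and all bounded Lipschitz $f$ and $g$, at height $z$,
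\[
\|S^\eps(t)f-S(t)f\|\lesssim\eps[f],\qquad \|K^\eps(t)g-K(t)g-e_z(t)g\|\lesssim\eps[g].
\]
\end{theorem}

The proof is given in Sections \ref{s:red} and \ref{s:lin}. Letting $\eps\to0$ with $z\in\eps\N$ fixed, we obtain $\|S(t)f\|\le\|f\|$. Therefore $S(t)$ extends to a contraction on bounded uniformly continuous functions. Since it commutes with translations in $x'$, it also satisfies $[S(t)f(\cdot,0)]\le[f]$.

\begin{definition}[\textbf{Solution of the continuous problem}]
The solution of \eqref{PN} is the function $u^0$ whose trace $v=u^0|_{z=0}$ belongs to $C([0,\infty);X)$ and which satisfies
\begin{equation}\label{duh0}
u^0(t)=S(t)u_0+\int_0^tK(t-s)F(v(s))\,ds.
\end{equation}
\end{definition}

By \eqref{Kb} and Picard iteration, $u^0$ exists and is unique and continuous. By Gronwall's lemma, both maps $u_0\mapsto u^0(t)$ and $u_0\mapsto u^\eps(t)$ are $e^{Lt}$-Lipschitz for the supremum norm.

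\begin{remark}
Under the assumptions of \cite{FIM}, $u^0$ is the viscosity solution considered there. Indeed, $u^\eps$ is the discrete solution of that paper, and it converges to both functions, by \cite[Theorem 1.1]{FIM} and by Theorem \ref{t:main}. Under \eqref{hyp}, $u^0$ is the limit of these viscosity solutions when $u_0$ and $F$ are regularized.
\end{remark}

\section{Proof of Theorem \ref{t:main}}\label{s:main}

In the first two steps we assume that $u_0$ is Lipschitz.

\step{Step 1: Lipschitz bound on the boundary.}
Let $N(t)=\sup_{s\le t}[v(s)]$. Comparing $u^0$ with its translates in $x'$ gives $N(t)\le[u_0]e^{Lt}<\infty$. From \eqref{duh0} and \eqref{Kb},
\[
N(t)\le[u_0]+\int_0^t\min\big(LN(t),\,C\|F\|/s\big)\,ds.
\]
The part $s\le1/(2L)$ of the integral is at most $N(t)/2$. The remaining part is at most $2C\|F\|Lt$. Hence
\begin{equation}\label{N}
N(t)\lesssim[u_0]+Lt\|F\|.
\end{equation}

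\step{Step 2: The estimate for Lipschitz data.}
Subtracting \eqref{duh0} from \eqref{duhe}, we get on $\Ob^\eps$
\[
(u^\eps-u^0)(t)=(S^\eps-S)(t)u_0+\int_0^t(K^\eps-K)(t-s)F(v(s))\,ds+\int_0^tK^\eps(t-s)\big(F(u^\eps)-F(v)\big)(s)\,ds.
\]
By Theorem \ref{t:lin}, the first two terms are bounded by $C\eps([u_0]+\|F\|+LtN(t))$. By \eqref{N}, the supremum $\mathcal E(t)$ of $|u^\eps-u^0|(\cdot,t)$ over $\Ob^\eps$ therefore satisfies
\[
\mathcal E(t)\le C\eps([u_0]+\|F\|)(1+Lt)^2+L\int_0^t\mathcal E(s)\,ds.
\]
Since $L\int_0^te^{-Ls}(1+Ls)^2ds\le5$, Gronwall's lemma gives $\mathcal E(t)\lesssim\eps([u_0]+\|F\|)e^{Lt}$ for $t>0$, and for $t=0$ by continuity.

\step{Step 3: General data.}
We have $|u_0(x)-u_0(y)|\le\omega(\eps)(1+|x-y|/\eps)$. So the function
\[
f(x)=\inf_y\big(u_0(y)+\omega(\eps)|x-y|/\eps\big)
\]
satisfies $[f]\le\omega(\eps)/\eps$ and $\|f-u_0\|\le\omega(\eps)$. Replacing $u_0$ by $f$ changes each of the two solutions by at most $\omega(\eps)e^{Lt}$. Step 2 applied to $f$ now gives \eqref{main}. \qed

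\section{Optimality}\label{s:opt}

\noindent\textbf{Proof of Theorem \ref{t:sat}.}

\step{Step 1: Summation by parts.}
Let $V_0$ be the covolume of $\Lambda$, which is also that of $\Lambda\cap\partial\Omega$ in $\partial\Omega$. For $\varphi\in C_c^\infty(\Ob\times(0,\infty))$ set
\[
I_\eps(u)=V_0\int_0^\infty\Big\{\eps^n\sum_{\Omega^\eps}u\,(\beta\varphi_t+\Delta^\eps\varphi)+\eps^{n-1}\sum_{\partial\Omega^\eps}\big(u\,(\varphi_t+D^\eps\varphi)+F(u)\varphi\big)\Big\}dt.
\]
The operator $\mathcal A$ is symmetric on $\Ob^\eps$, so \eqref{FKm} gives $I_\eps(u^\eps)=0$. If $\mathcal K$ is a compact neighbourhood of the support of $\varphi$, it follows that for small $\eps$
\begin{equation}\label{Ie}
|I_\eps(u^0)|\le C_{\varphi,F}\max\big\{|u^\eps-u^0|(x,t):(x,t)\in\mathcal K,\ x\in\Ob^\eps\big\}.
\end{equation}
By Theorem \ref{t:main}, $I_\eps(u^0)\to0$. Taking $\varphi$ supported in $z>0$ shows that $\beta u^0_t=\Delta u^0$ in the interior. Interior estimates then give $|\nabla u^0|=O(1/z)$ on compact subsets of $\Ob\times(0,\infty)$.

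\step{Step 2: Quadrature.}
If $\psi$ is Lipschitz with compact support in $\R^d$, $d\ge1$, its Riemann sums over a lattice scaled by $\eps$ equal $\int\psi+o(\eps)$. Indeed, by Morrey's inequality on each cell, the error is at most $C\eps\|\nabla\psi\|_{L^{2d}}$, with $C$ depending on the support. The error is $O(\eps^2)$ for smooth $\psi$, by the Poisson summation formula, and mollification converges in $W^{1,2d}$.

\step{Step 3: The term of order $\eps$.}
Let $\zeta\in C_c^\infty(\R^{n-1}\times(0,\infty))$, let $\chi$ be a cut-off equal to $1$ near $0$, and take
\[
\varphi=\chi(z)\Big(\zeta-\frac{z^2}2(\beta\zeta_t+\Delta_{x'}\zeta)\Big).
\]
On $z=0$ we have $\partial_z\varphi=0$ and $\beta\varphi_t+\Delta\varphi=0$. Set $A=\frac12\sum_{y_n=0}a_y(y\cdot\nabla)^2$, which is elliptic on $\R^{n-1}$. Taylor's formula, \eqref{bonds} and \eqref{layer} give $\Delta^\eps\varphi=\Delta\varphi+O(\eps^2)$ and, on $z=0$,
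\[
D^\eps\varphi=\partial_z\varphi+\frac\eps2(\Delta+A)\varphi+O(\eps^2)=\frac\eps2(A\zeta-\beta\zeta_t)+O(\eps^2).
\]
The function $u^0(\beta\varphi_t+\Delta\varphi)$, extended by $0$ to $z<0$, is Lipschitz in $x$ uniformly in $t$, by Step 1. The trace $v$ is Lipschitz in $x'$ by \eqref{N}. Step 2 and dominated convergence in $t$ yield
\[
I_\eps(u^0)=I_0+\frac\eps2\iint v\,(A\zeta-\beta\zeta_t)\,dx'dt+o(\eps),
\]
where $I_0$ does not depend on $\eps$. Since $I_\eps(u^0)\to0$, we have $I_0=0$. By \eqref{Ie}, the theorem follows unless the double integral vanishes for every $\zeta$, that is, unless
\begin{equation}\label{back}
\beta v_t+Av=0\quad\text{in the sense of distributions on }\R^{n-1}\times(0,\infty).
\end{equation}

\step{Step 4: A Liouville argument.}
Suppose that \eqref{back} holds. If $\beta=0$, each $v(t)$ is constant by Liouville's theorem. Then $u_0$ is constant, which is excluded.

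If $\beta>0$, equation \eqref{back} is a backward heat equation, and $\|v(s)\|\le\|u_0\|+s\|F\|$ by \eqref{duh0}. Thus $v(t)=e^{(s-t)A/\beta}v(s)$ for all $s>t$. The third derivatives of $v(t)$ are then $O(s^{-1/2})$ as $s\to\infty$, so they vanish. Being a bounded polynomial, $v(t)$ is constant in $x'$. By \eqref{back} it is also constant in $t$, which is excluded. \qed

\medskip
\noindent\textbf{Proof of Proposition \ref{p:ex}.}
Take $u_0(x)=\varpi(\operatorname{dist}(x_1,\eps\Z))$. Then $\omega\le\varpi$, and $u^\eps=0$ because $u_0$ vanishes on the lattice. As long as $\varpi(\eps)e^{Lt}\le1$, we have $v(t)=e^{Lt}e^{-t\sqrt H}u_0$. By concavity, the mean of $u_0$ over a period is at least $\varpi(\eps)/4$. The periodic Poisson kernel, normalized to have mean one, is at least $\tanh(\pi t/\eps)$, which exceeds $1/2$ for $t\ge\eps$. \qed

\section{Reduction to a semi-discrete problem}\label{s:red}

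Here we replace the tangential part of the walk by a Brownian motion. Define
\[
\widetilde S(t)f(\cdot,z)=\E_z\big[e^{-\theta_tH}f(\cdot,Z_{\theta_t})\big],\qquad
\widetilde K(t)g(\cdot,z)=\E_z\big[e^{-\theta_tH}g;\,Z_{\theta_t}=0\big].
\]
These operators do not depend on the bonds.

\begin{proposition}[\textbf{Tangential error}]\label{p:red}
For all $t>0$, we have $\|S^\eps(t)f-\widetilde S(t)f\|\lesssim\eps[f]$ and $\|K^\eps(t)g-\widetilde K(t)g\|\lesssim\eps[g]$.
\end{proposition}

We start with Lindeberg's argument.

\begin{lemma}[\textbf{Gaussian replacement}]\label{l:clt}
Let $Y_1,Y_2,\dots$ be independent copies of a symmetric random vector $Y$ with finitely many values. Let $N$ be an integer or an independent Poisson variable, and let $G$ be the centred Gaussian vector with the same covariance as $W=\eps(Y_1+\dots+Y_N)$. Then $|\E g(W)-\E g(G)|\le C_Y\eps[g]$.
\end{lemma}

\begin{proof}
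After restricting to the span of the values of $Y$ and making a linear change of variables, we may assume that $Y$ has covariance $2I$. Let $Pg=\E g(\cdot+\eps Y)$. We use $\|D^ie^{s\Delta}g\|\le C s^{(1-i)/2}[g]$ for $i=2,4$.

The operators $P$ and $e^{\eps^2\Delta}$ have the same moments up to order three. Hence
\[
\|(P-e^{\eps^2\Delta})e^{i\eps^2\Delta}g\|\le C_Y\eps(1+i)^{-3/2}[g]\qquad(i\ge0).
\]
A telescoping sum settles the case of an integer $N$. In the Poisson case, we use Duhamel's formula and
\[
\|(\eps^{-2}(P-1)-\Delta)e^{s\Delta}g\|\le C_Y\min(\eps^2s^{-3/2},s^{-1/2})[g].
\]
The integral of the minimum over $s>0$ is $4\eps$.
\end{proof}

We also need the following notation. For $\mu\in\mathbb C\setminus(-\infty,0]$, let $r$ be the root of $r+r^{-1}=2+\eps^2\mu$ with $|r|<1$, and let $q=(1-r)/\eps$. Explicitly,
\begin{equation}\label{rq}
r=e^{-2\operatorname{arsinh}(\eps k/2)},\qquad\frac1q=\frac\eps2+\Big(\frac1\mu+\frac{\eps^2}4\Big)^{1/2}.
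\end{equation}

\noindent\textbf{Proof of Proposition \ref{p:red}.}

\step{Step 1: Conditioning on $Z$.}
Let $N^+_\theta$ and $N^-_\theta$ count the upward and downward jumps of $Z$ up to time $\theta$, and put
\[
R_\theta=|\eps^2N^+_\theta-\theta|+|\eps^2N^-_\theta-\theta|.
\]
Let $P_\pm g=\sum_{y_n=\pm1}a_y\,g(\cdot+\eps y')$, and let $B_\theta$ be the semigroup of the jumps with $y_n=0$. Given the path of $Z$, the law of $X'_\theta$ is described by the operator $M_\theta=B_\theta P_+^{N^+_\theta}P_-^{N^-_\theta}$. We claim that
\begin{equation}\label{cond}
\|M_\theta g-e^{-\theta H}g\|\lesssim\Big(\eps+\frac{R_\theta}{(\theta+\eps^2)^{1/2}}\Big)[g].
\end{equation}
All the operators involved commute, and none increases $\|\cdot\|$ or $[\,\cdot\,]$. So we may replace the factors one at a time.

Let $N=\min(N^+_\theta,N^-_\theta)$ and $Q=\sum_{y_n=1}a_y\,y'\otimes y'$. Lemma \ref{l:clt} applies to $B_\theta$ and to $(P_+P_-)^N$. Up to an error $C\eps[g]$, their product is therefore the Gaussian operator with covariance
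\[
2\theta(I-Q)+2\eps^2NQ=2\theta I+2(\eps^2N-\theta)Q.
\]
We compare it with $e^{-\theta H}$, whose covariance is $2\theta I$, by writing both Gaussian vectors as images of one standard vector. This costs at most $C\min(R_\theta/\sqrt\theta,\sqrt{R_\theta})[g]$, which is allowed in \eqref{cond}.

There remain $|N^+_\theta-N^-_\theta|\le R_\theta/\eps^2$ factors $P_\pm$. By \eqref{layer}, each of them can be removed at the cost
\[
\|(P_\pm-1)e^{-\theta H}g\|\lesssim\min(\eps,\eps^2/\sqrt\theta)[g].
\]
This proves \eqref{cond}.

The time $\theta_t$ depends only on $Z$. With $\Theta=\theta_t+\eps^2$, it is therefore enough to prove
\begin{equation}\label{goal}
\E_z\big[R_{\theta_t}\Theta^{-1/2}\big]\lesssim\eps.
\end{equation}
For the cubic lattice $P_\pm=1$, so $R_\theta$ can be dropped from \eqref{cond} and the proof is already complete.

\step{Step 2: The time spent on the boundary.}
Let $s\ge\eps^2$, and take $\mu=1/s$ in \eqref{rq}. Then $q+\eps\mu\approx s^{-1/2}$ and $-\log r\approx\eps s^{-1/2}$. Applying the generator of $Z$ shows that
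\[
r^{Z_\theta/\eps}\exp\big(-\mu\theta+(q+\eps\mu)J_\theta\big)
\]
is a martingale. We stop it at $T_\nu=\inf\{\theta:J_\theta>\nu\}$, where $Z=0$, and obtain
\[
e^{-C(z+\nu)/\sqrt s}\le\E_ze^{-T_\nu/s}=r^{z/\eps}e^{-(q+\eps\mu)\nu}\le e^{-c(z+\nu)/\sqrt s}.
\]
By Markov's inequality,
\begin{equation}\label{Jtail}
\PP_z(J_s>\nu)\lesssim e^{-c(z+\nu)/\sqrt s},\qquad\PP_z(J_s\le\nu)\lesssim(z+\nu)/\sqrt s.
\end{equation}
In particular $\E_zJ_s^2\lesssim s$. The processes $\eps^2N^+_\theta-\theta$ and $\eps^2N^-_\theta-\theta+\eps J_\theta$ are martingales with variance at most $\eps^2\theta$. Doob's inequality gives
\begin{equation}\label{doob}
\E_z\sup_{\theta\le s}R_\theta^2\lesssim\eps^2s\qquad(s\ge\eps^2).
\end{equation}

\step{Step 3: The size of $\Theta$.}
Let $\Theta_*=\eps^2+\min(t/\beta,(t+z)^2)$, with $t/0=\infty$. We show that
\begin{equation}\label{Ttail}
\PP_z(s\le\Theta<2s)\lesssim\min(s/\Theta_*,\Theta_*/s)^{1/2}\qquad(s\ge\eps^2).
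\end{equation}
This is trivial for $\Theta_*/8<s<8\Theta_*$.

Let $s\ge8\Theta_*$. Then $\Theta\ge s$ implies $\kappa(s/2)\le t$. If $(t+z)^2\le t/\beta$, we use that this forces $J_{s/2}\le t$, an event of probability $\lesssim(t+z)/\sqrt s$. Otherwise we use that it forces $\eps J_{s/2}\ge s/2-t/\beta\ge s/4$, an event of probability $\lesssim\eps/\sqrt s$.

Let $\eps^2\le s\le\Theta_*/8$. Then $2\beta s\le t/2$ and $\Theta_*\le2(t+z)^2$. The event $\Theta<2s$ implies $\kappa(2s)>t$, hence $J_{2s}>t/2$. By \eqref{Jtail}, its probability is $\lesssim\sqrt s/(t+z)$. This proves \eqref{Ttail}.

Finally, the Cauchy-Schwarz inequality, \eqref{doob} and \eqref{Ttail} bound the left side of \eqref{goal} by
\[
C\eps\sum_{s=2^i\eps^2,\ i\ge0}\min(s/\Theta_*,\Theta_*/s)^{1/4}\lesssim\eps.\tag*{\qed}
\]

\section{Proof of Theorem \ref{t:lin}}\label{s:lin}

By Proposition \ref{p:red}, we may replace $S^\eps,K^\eps$ by $\widetilde S,\widetilde K$. We fix $z=j\eps$ and define $e_z(t)=(\widetilde K(t)-K(t))1$, a function independent of $x'$. All functions of $t$ below are right-continuous and grow at most polynomially.

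\step{Step 1: Laplace transforms.}
Let $\lambda,\sigma>0$, and let $f$ be a bounded function on $\eps\N$. Changing variables from $t$ to $\theta$, we have
\[
U(z):=\int_0^\infty e^{-\lambda t}\,\E_z\big[e^{-\sigma\theta_t}f(Z_{\theta_t})\big]dt=\E_z\int_0^\infty e^{-\lambda\kappa(\theta)-\sigma\theta}(mf)(Z_\theta)\,d\theta.
\]
By the Feynman-Kac formula, $U$ is the bounded solution of
\[
(\mu-\partial^2_\eps)U=\beta f\quad(z>0),\qquad(\lambda+\eps\sigma)U(0)-\frac{U(\eps)-U(0)}\eps=f(0),
\]
where $\partial_\eps^2$ is the centred second difference in $z$.

On $\eps\Z$, the Green function of $\mu-\partial_\eps^2$ is $\eps^2r^{|i|}/(r^{-1}-r)$. So $U_1=(\mu-\partial_\eps^2)^{-1}\beta(h+f_o)$ satisfies $U_1(0)=\beta h/\mu$ and
\[
\frac{U_1(\eps)-U_1(0)}\eps=b^\eps:=\beta\eps\sum_{i\ge1}r^if_o(i\eps).
\]
The difference $U-U_1$ is a multiple of $r^j$, which is fixed by the boundary equation. Now put $\sigma=H$ and $p=\lambda+\eps\sigma+q$. Let $w^\eps(t)=e^{t(\partial_\eps^2-H)/\beta}(h+f_o)$, with $w^\eps=0$ if $\beta=0$. We find
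\begin{equation}\label{dhat}
\widehat{\widetilde K}=\frac{r^j}p,\qquad
\widehat{\widetilde Sf}=\widehat{w^\eps}+\frac{r^j}p\Big(b^\eps+(1-\eps\beta)\frac\sigma\mu h\Big).
\end{equation}
We shall compare this with \eqref{Khat} and \eqref{Shat}, by means of the symbol
\[
E(\lambda,\sigma)=\frac{r^j}p-\frac{e^{-kz}}{\lambda+k}
=\frac{r^j(k-q-\eps\sigma)}{p(\lambda+k)}+\frac{r^j-e^{-kz}}{\lambda+k}.
\]

\step{Step 2: Bounds in the complex domain.}
Let $\eta=\pi/20$ and $\Sigma=\{\lambda\ne0:|\arg\lambda|\le\pi/2+\eta\}$. Let $\delta>0$ be a small absolute constant, fixed below. For $\lambda\in\Sigma$ define
\[
\rho=\delta\min(\beta|\lambda|,\eps^{-2}),\qquad
\mathcal D_\rho=\{\sigma=-\rho+se^{i\vartheta}:\ s\ge0,\ |\vartheta|\le\eta\},\qquad\ell=(\rho+s)^{1/2}.
\]
We repeatedly use that $|\zeta_1+\zeta_2|\approx|\zeta_1|+|\zeta_2|$ when the angle between $\zeta_1$ and $\zeta_2$ is at most $\pi-\eta$.

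Let $\sigma\in\mathcal D_\rho$, with $\sigma\neq0$ if $\beta=0$. For small $\delta$ we have $|\arg(\beta\lambda-\rho)|\le\pi/2+2\eta$ when $\beta>0$. Hence, for every $\beta$,
\[
|\mu|\approx\beta|\lambda|+s\ge\ell^2,\qquad|\arg k|\le\pi/4+\eta.
\]
In this sector, $\operatorname{arsinh}\zeta$ has positive real part, equals $\zeta+O(\zeta^3)$ near $0$, and equals $\log(2\zeta)+o(1)$ at infinity. So \eqref{rq} gives
\begin{equation}\label{b1}
|r|\le(1+c\eps|k|)^{-2},\qquad|q|\approx\min(|k|,\eps^{-1}),\qquad|\arg q|\le\pi/4+\eta,
\end{equation}
and, when $\eps|k|\lesssim1$,
\begin{equation}\label{b2}
|r^j-e^{-kz}|\lesssim\eps^2|k|^3ze^{-2c|k|z}\lesssim\eps^2|k|^2e^{-c|k|z},\qquad|q-k|\lesssim\eps|k|^2.
\end{equation}
The angle condition gives $|\lambda+q+\eps se^{i\vartheta}|\approx|\lambda|+|q|+\eps s$. Moreover $\eps\rho\le\delta\min(\sqrt{\beta|\lambda|},\eps^{-1})\lesssim\delta|q|$. We fix $\delta$ so small that this term can be absorbed. Then
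\begin{equation}\label{b3}
|p|\approx|\lambda|+|q|+\eps s\gtrsim|\lambda|+\ell+\eps\ell^2,\qquad|\lambda+k|\approx|\lambda|+|k|\gtrsim|\lambda|+\ell.
\end{equation}
For the term $\ell$ in the first bound, note that $\ell\lesssim|q|$ if $\eps\ell\le1$, and $\ell\le\eps\ell^2$ otherwise.

We distinguish two ranges.
\begin{itemize}
\item \emph{Low range:} $\eps^2\ell^2<\delta$. Here $\rho=\delta\beta|\lambda|$ and $|k|\approx\ell$, so \eqref{b2} applies, and
\[
|E|\lesssim\frac{\eps\ell^2}{(|\lambda|+\ell)^2}+\frac{\eps^2\ell^2}{|\lambda|+\ell}.
\]
\item \emph{High range:} $\eps^2\ell^2\ge\delta$. Here \eqref{b3} gives $|E|\lesssim(|\lambda|+\ell)^{-1}$.
\end{itemize}
In both ranges $|E|\lesssim\eps$. Integrating the two bounds along $\Gamma=\partial\mathcal D_\rho$, we get
\begin{equation}\label{Eint}
\int_\Gamma|E|\,\frac{d\ell}{\ell^2}\lesssim\frac\eps{|\lambda|}.
\end{equation}
We shall also use that, for $\beta>0$,
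\begin{equation}\label{ints}
\int_{\rm low}\frac{\eps\beta}{\ell^3}\,d\ell\lesssim\frac\eps{|\lambda|},\qquad\int_{\rm high}\frac{d\ell}{\ell^2}\lesssim\eps.
\end{equation}
The first bound holds because $\ell^2\ge\rho=\delta\beta|\lambda|$ in the low range.

The contour $\Gamma$ can be kept fixed when $\lambda$ varies slightly. So the contour integrals below are holomorphic in $\lambda$, and they extend the Laplace transforms to $\Sigma$.

\step{Step 3: The estimate for $K$.}
The Laplace transform of $(\widetilde K-K)g-e_zg$ is $E(\lambda,H)g-E(\lambda,0)g$. By Lemma \ref{l:fc} and \eqref{Eint}, its norm is $\lesssim\eps[g]/|\lambda|$ on $\Sigma$. Lemma \ref{l:inv} gives the second estimate of the theorem.

\step{Step 4: The estimate for $S$.}
If $\beta=0$, then $e_z=0$, $\widetilde Sf=\widetilde Kh$ and $Sf=Kh$, so Step 3 ends the proof of the theorem. Assume from now on that $\beta>0$.

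Lemma \ref{l:clt}, applied in the variable $z$, gives $\|w^\eps-w\|\lesssim\eps[f]$. By \eqref{Shat}, \eqref{dhat} and Lemma \ref{l:fc}, the Laplace transform of $(\widetilde Sf-w^\eps)-(Sf-w)$ equals
\[
\Phi(H)h+\frac1{2\pi i}\int_\Gamma(\sigma-H)^{-1}V(\sigma)\,d\sigma,\qquad
\Phi=\frac\sigma\mu E-\frac{\eps\beta\sigma r^j}{\mu p},\qquad V=Eb+\frac{r^j}p(b^\eps-b).
\]
In $V$, the quantities $b$ and $b^\eps$ are $X$-valued functions of the complex number $\sigma$. The lemma is applied to the coefficient of each $f_o(\cdot,y)$, and these coefficients decay exponentially in $y$.

We have $\Phi(0)=0$ and $|\sigma|\le\ell^2\lesssim|\mu|$. By \eqref{b3}, the second term of $\Phi$ is $\lesssim\eps\beta/\ell$ in the low range, and $\lesssim\beta/|\mu|\lesssim1/|\lambda|$ in the high range. Lemma \ref{l:fc}, \eqref{Eint} and \eqref{ints} then give $\|\Phi(H)h\|\lesssim\eps[f]/|\lambda|$.

Next, since $\|f_o(\cdot,y)\|\le[f]y$, we obtain from \eqref{b1}
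\[
\|b\|\lesssim\frac{\beta[f]}{|\mu|},\qquad\|b^\eps\|\le\beta\eps^2[f]\frac{|r|}{(1-|r|)^2}\lesssim\frac{\beta[f]}{|\mu|}.
\]
In the high range this gives $\|V\|\lesssim[f]/(|\lambda|\ell)$.

In the low range we compare $b^\eps$ with $b$. By \eqref{b2}, replacing $r^i$ by $e^{-ki\eps}$ in $b^\eps$ costs at most $C\beta\eps^2[f]$. The result is a Riemann sum for $b$, and the $X$-valued function $y\mapsto e^{-ky}f_o(\cdot,y)$ has total variation $\lesssim[f]/|k|$. Hence $\|b^\eps-b\|\lesssim\eps\beta[f]/\ell$. Together with $|E|\lesssim\eps$, this gives $\|V\|\lesssim\eps\beta[f]/\ell^2$.

On $\Gamma$ we have $\|(\sigma-H)^{-1}\|\,|d\sigma|\lesssim d\ell/\ell$. By \eqref{ints}, the integral over $\Gamma$ is therefore $\lesssim\eps[f]/|\lambda|$. Lemma \ref{l:inv} gives the first estimate of the theorem.

\step{Step 5: The integral of $e_z$.}
We now take $\sigma=0$, so that $k=\sqrt{\beta\lambda}$ and $p=\lambda+q$. The Laplace transform of $e_z$ factors as
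\begin{equation}\label{fac}
E(\lambda,0)=\eps\,\frac k{\lambda+k}\left(r^j\cdot\frac q{\lambda+q}\cdot\frac{q^{-1}-k^{-1}}\eps+\frac{r^j-e^{-kz}}{\eps k}\right).
\end{equation}
Each of the five functions in this formula satisfies the hypothesis of Lemma \ref{l:meas}, with the following parameters. For $j=0$ the factor $r^j$ is simply $1$.
\[
\begin{array}{c|c|c|c}
\Psi&\alpha&c_0&c_\infty\\\hline
k/(\lambda+k)&\beta&1&0\\
q/(\lambda+q)&\min(\beta,\eps^{-1})&1&0\\
r^j\ \ (j\ge1)&(\beta z^2)^{-1}&1&0\\
(q^{-1}-k^{-1})/\eps&(\beta\eps^2)^{-1}&1/2&1\\
(r^j-e^{-kz})/(\eps k)&(\beta\eps^2)^{-1}&0&0
\end{array}
\]
The first two lines follow from \eqref{b3}, since $|\lambda/k|=(|\lambda|/\beta)^{1/2}$ and $|\lambda/q|\approx(|\lambda|/\beta)^{1/2}+\eps|\lambda|$. The third follows from $|1-r^j|\le z|q|\lesssim z|k|$ and $|r^j|\le(1+c|k|z)^{-1}$. The fourth follows from \eqref{rq}, by which the function equals $\frac12+\big((1+\eps^2k^2/4)^{1/2}-1\big)/(\eps k)$. The fifth follows from \eqref{b2} when $\eps|k|\le1$, and from $|r^j-e^{-kz}|\le2$ otherwise.

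So each function is the Laplace transform of a measure of total variation $\lesssim1$. Products correspond to convolutions, and \eqref{fac} gives $\int_0^\infty|e_z|\,dt\lesssim\eps$. \qed

\section{Appendix}

We keep the notation $\eta,\Sigma,\mathcal D_\rho,\Gamma,\ell$ of Section \ref{s:lin}. The three lemmas below are forms of standard results; see \cite{Ha} for the first and \cite{ABHN} for the other two.

\begin{lemma}[\textbf{Functions of $H$}]\label{l:fc}
Let $\rho\ge0$. Let $\Phi$ be continuous on $\mathcal D_\rho$, holomorphic in its interior, and $O(|\sigma|^{-1/2})$ at infinity. If $\rho=0$, assume also that $\Phi(\sigma)=O(|\sigma|)$ at $0$. Then $\|(\sigma-H)^{-1}\|\lesssim\ell^{-2}$ on $\Gamma$, and
\[
\Phi(H)=\frac1{2\pi i}\int_\Gamma\Phi(\sigma)(\sigma-H)^{-1}d\sigma,\qquad
\|\Phi(H)g-\Phi(0)g\|\lesssim[g]\int_\Gamma|\Phi|\,\frac{d\ell}{\ell^2}.
\]
\end{lemma}

\begin{proof}
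On $\Gamma$ we have $|\arg\sigma|\ge\eta$, $|\sigma|\approx\ell^2$ and $|d\sigma|=2\ell\,d\ell$. Write $(\sigma-H)^{-1}=-\int e^{\sigma\theta}e^{-\theta H}d\theta$ along the ray $\arg\theta=\pm(\pi-\eta)/2$, with the sign of $\arg\sigma$. The formula for the heat kernel then shows that $\sigma(\sigma-H)^{-1}$ is the convolution with a kernel of integral $1$, of total variation $\lesssim1$, and of first absolute moment $\lesssim|\sigma|^{-1/2}$. Hence
\[
\|(\sigma-H)^{-1}\|\lesssim\ell^{-2},\qquad\|(\sigma-H)^{-1}g-\sigma^{-1}g\|\lesssim\ell^{-3}[g].
\]
The contour integral is thus the convolution with a finite measure. By Cauchy's formula, its Fourier transform is $\Phi(|\xi|^2)$. Subtracting Cauchy's formula for $\Phi(0)$ gives the estimate.
\end{proof}

\begin{lemma}[\textbf{Inversion}]\label{l:inv}
Let $\psi:(0,\infty)\to X$ be right-continuous, with at most polynomial growth. If $\widehat\psi$ extends holomorphically to the interior of $\Sigma$ with $\|\widehat\psi(\lambda)\|\le M/|\lambda|$, then $\|\psi(t)\|\lesssim M$ for all $t>0$.
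\end{lemma}

\begin{proof}
By \cite[Theorem 2.6.1]{ABHN} and the uniqueness of Laplace transforms, $\psi(t)=\frac1{2\pi i}\int e^{\lambda t}\widehat\psi(\lambda)\,d\lambda$. The contour consists of the rays $\arg\lambda=\pm(\pi+\eta)/2$, $|\lambda|\ge1/t$, joined by an arc of radius $1/t$. Along it, $\int|e^{\lambda t}|\,|d\lambda|/|\lambda|$ is a constant.
\end{proof}

\begin{lemma}[\textbf{Transforms of finite measures}]\label{l:meas}
Let $\Psi$ be holomorphic near $\Sigma$. Suppose that, for some $\alpha>0$ and $c_0,c_\infty\in[0,1]$,
\[
|\Psi-c_0|\lesssim(|\lambda|/\alpha)^{1/2}\ \text{ for }|\lambda|\le\alpha,\qquad
|\Psi-c_\infty|\lesssim(\alpha/|\lambda|)^{1/2}\ \text{ for }|\lambda|\ge\alpha.
\]
Then $\Psi$ is the Laplace transform of a measure on $[0,\infty)$ of total variation $\lesssim1$.
\end{lemma}

\begin{proof}
The function $\Psi_0=c_\infty+(c_0-c_\infty)\alpha/(\alpha+\lambda)$ is such a transform, and
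\[
|\Psi-\Psi_0|\lesssim\min(|\lambda|/\alpha,\alpha/|\lambda|)^{1/2}.
\]
Set $\psi(t)=\frac1{2\pi i}\int_{\partial\Sigma}e^{\lambda t}(\Psi-\Psi_0)\,d\lambda$. On $\partial\Sigma$ we have $|e^{\lambda t}|=e^{-|\lambda|t\sin\eta}$, so
\[
\int_0^\infty|\psi|\,dt\lesssim\int_{\partial\Sigma}|\Psi-\Psi_0|\,\frac{|d\lambda|}{|\lambda|}\lesssim1.
\]
By Fubini's theorem and Cauchy's formula, $\widehat\psi=\Psi-\Psi_0$.
\end{proof}

\end{document}
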